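\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)},leftmargin=*}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\rad}{rad}

\title[Rectifiable polynomial knots]{Polynomial knots that are rectifiable over the complex numbers}
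\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An embedding of the affine line into affine three-space is rectifiable if some polynomial automorphism maps it onto a coordinate axis. Shastri's trefoil $s\mapsto(s^3-3s,\,s^4-4s^2,\,s^5-10s)$ is not rectifiable over $\RR$, and since 1992 it has been a standard candidate for a non-rectifiable embedding over $\CC$.

We prove that it is rectifiable over $\CC$, and already over $\QQ(\sqrt{-2},\sqrt{-3})$. We also prove that every knot type has a real polynomial parametrisation that is rectifiable over $\CC$. As a consequence of the first result, the fourfolds that Asanuma attached to the trefoil become affine spaces over $\CC$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\kk$ be a field. Three polynomials that generate the $\kk$-algebra $\kk[s]$ define a closed embedding $\A^1_\kk\hookrightarrow\A^3_\kk$. Two embeddings are \emph{equivalent} if they differ by an automorphism of $\A^3_\kk$, and those equivalent to $s\mapsto(s,0,0)$ are called \emph{rectifiable}. When $\kk=\RR$, the real points of the curve close up to a knot in $S^3=\RR^3\cup\{\infty\}$, and this knot is trivial if the embedding is rectifiable. Shastri \cite{Shastri} showed that every tame knot arises in this way, and that
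\begin{equation}\label{eq:trefoil}\tag{$\ast$}
s\longmapsto(s^3-3s,\ s^4-4s^2,\ s^5-10s)
\end{equation}
gives the trefoil. Passing from $\RR$ to $\CC$ leads to three questions.

\begin{enumerate}
\item\label{Q1} Is every closed embedding $\A^1_\CC\hookrightarrow\A^3_\CC$ rectifiable?
\item\label{Q2} Is the trefoil \eqref{eq:trefoil} rectifiable over $\CC$?
\item\label{Q3} Is there any knotted real embedding that is rectifiable over $\CC$?
\end{enumerate}
Each of them asks for less than the one before.

The first is the embedding problem for lines, see \cite{Kraft}. Its analogue has a positive answer in $\A^2_\CC$ \cite{AM,Suzuki} and in $\A^m_\CC$ for $m\ge4$ \cite{Jelonek,Kaliman91,Srinivas}. In $\A^3_\CC$, every line can be straightened by a holomorphic automorphism \cite{Kaliman92}. The earliest candidates for a negative answer were Abhyankar's curves $(s^m,s^{m+1},s^{m+2}+s)$. Craighero \cite{Craighero} rectified the one with $m=3$, and Bhatwadekar and Roy \cite{BR} treated further curves of this shape.

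The second question goes back to \cite{Shastri}. As its real points are knotted, the curve \eqref{eq:trefoil} became a standard candidate for a negative answer to Question~\ref{Q1}, see \cite[\S5.3]{Essen}. It was also used to build candidate counterexamples to the cancellation and linearisation problems \cite{Asanuma,EssenRossum}. A recent account is given in \cite[\S1.1]{ADWW}.

To our knowledge, neither Question~\ref{Q2} nor Question~\ref{Q3} had been answered. We show that both have a positive answer.

\begin{maintheorem}\label{Thm.Trefoil}
Let $\kk$ be a field of characteristic different from $2$ and $3$ in which $-2$ and $-3$ are squares. Then the embedding \eqref{eq:trefoil} is rectifiable over $\kk$. In particular, Shastri's trefoil is rectifiable over $\CC$.
\end{maintheorem}

The proof of Theorem~\ref{Thm.Trefoil} is given at the end of \S\ref{Sec.Trefoil}. It depends on a coincidence between roots of unity that is special to this curve. The phenomenon itself is not special to the trefoil: no knot type obstructs rectifiability over $\CC$.

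\begin{maintheorem}\label{Thm.AllKnots}
Every tame knot type is represented by a closed embedding $\A^1_\RR\hookrightarrow\A^3_\RR$ that is rectifiable over $\CC$.
\end{maintheorem}

The proof of Theorem~\ref{Thm.AllKnots} is given at the end of \S\ref{Subsec.AllKnots}. It does not use Shastri's existence theorem, which it strengthens. Our results do not decide Question~\ref{Q1}.

Let $I\subseteq\RR[x,Y,Z]$ be the ideal of the curve \eqref{eq:trefoil}. For $d\ge1$, Asanuma \cite{Asanuma} considered the algebra
\[
R_d=\RR[x,Y,Z][\,t,\ t^{-d}I\,]\subseteq\RR[x,Y,Z,t,t^{-1}].
\]
He proved that it is stably a polynomial ring and asked whether it is a polynomial ring \cite[Remark~7.8]{Asanuma}. Asok, Dubouloz, Wendt and Wittich \cite{ADWW} recently showed that the Makar-Limanov and Derksen invariants cannot decide this. Theorem~\ref{Thm.Trefoil} gives the answer over $\CC$.

\begin{maincor}\label{Cor.Asanuma}
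For each $d\ge1$, the algebra $R_d\otimes_\RR\CC$ is a polynomial ring in four variables over $\CC$.
\end{maincor}

For both theorems, we view the curve as a family of finite subschemes of the plane, parametrised by the first coordinate $x$. We take a surface $N=0$ that contains the curve and is a graph in almost every plane, and we divide $N$ by a polynomial $c(x)$. This is an affine modification in the sense of \cite{KZ}, and it produces a new line in a new affine three-space. The main point is that only the reduction of $N$ at the roots of $c$ matters, whatever their multiplicities (Lemma~\ref{Lem.Reduction}). We can then exchange real roots for non-real roots of high multiplicity, which impose few conditions. Inverting a substitution modulo a power of a function is a familiar device. It is used to construct coordinates in \cite{EdoVenereau}, and to construct isomorphisms of cylinders in \cite{MJP} and \cite[Lemma~3.1]{BPS}.

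\section{Modifications along graphs}\label{Sec.Modifications}

In this section, $\kk$ is any field and $p\in\kk[s]$ has degree $n\ge1$. We write $A=\kk[x]$ and regard $E=\kk[s]$ as an $A$-algebra via $x\mapsto p$. It is a free $A$-module of rank $n$. A closed embedding with first component $p$ is the same as a surjective homomorphism of $A$-algebras
\[
\pi\colon P\to E,
\]
where $P$ is the polynomial ring in two given variables over $A$. We fix such a $\pi$ and extend it to $P\otimes_A\kk(x)\to\kk(s)$. For two $A$-subalgebras $Q,Q'$ of $P\otimes_A\kk(x)$, we write
\[
Q\sim Q'
\]
if there is an $A$-isomorphism $h\colon Q\to Q'$ with $\pi\circ h=\pi$. For $c\in A\setminus\{0\}$, we denote by $\rad(c)$ the product of the distinct monic irreducible factors of $c$.

\begin{remark}\label{Rem.Dictionary}
Suppose that $Q=A[U,V]$ contains $P$ and that $\pi(Q)=E$. Then $(p,\pi(U),\pi(V))$ is a closed embedding. If $Q'=A[U',V']$ is another such algebra and $h$ realises $Q\sim Q'$, then $(x,h(U),h(V))$ is a coordinate system of $\kk[x,U',V']$. It defines an automorphism of $\A^3_\kk$ that sends the second embedding to the first. So the two embeddings are equivalent.
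\end{remark}

\begin{definition}
A \emph{graph with denominator $d$} is an element $N\in\ker\pi$ of the form $N=dV-q(U)$, where $P=A[U,V]$, $d\in A\setminus\{0\}$ and $q\in A[U]$.
\end{definition}

For $N\in P$ and $c\in A\setminus\{0\}$, the algebra $P[N/c]$ depends only on $c$ and on the ideal $(c,N)$ of $P$. If $c_1,c_2$ are coprime, then $P[N/(c_1c_2)]=P[N/c_1,N/c_2]$. We use these two facts freely.

\begin{lemma}\label{Lem.Coordinates}
Let $N=dV-q(U)$ be a graph, and let $c,e,m\in A$ satisfy $c\ne0$ and $ce+dm=1$. Put $W=(V-mq(U))/c$. Then
\[
P[N/c]=A[U,W]\qquad\text{and}\qquad\pi(W)=e\,\pi(V).
\]
In particular, $P[N/c]\sim P$ if $c\equiv1\pmod d$.
\end{lemma}

\begin{proof}
The two equalities follow from
\[
W=eV+mN/c,\qquad V=cW+mq(U),\qquad N/c=dW-eq(U).
\]
If $c\equiv1\pmod d$, we take $e=1$ and send $(U,V)$ to $(U,W)$.
\end{proof}

\begin{lemma}\label{Lem.Reduction}
Let $N$ be a graph with denominator $d$, let $c\in A\setminus\{0\}$ be prime to $d$, and let $\lambda,b\in A$ be prime to $c$. Let $N'\in P$ satisfy
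\[
\pi(N')=0\qquad\text{and}\qquad N'\equiv\lambda N\pmod{\rad(c)}.
\]
Then there is an $A$-automorphism $\alpha$ of $P$, congruent to the identity modulo $b$, that satisfies $\pi\circ\alpha=\pi$ and maps the ideal $(c,N)$ onto $(c,N')$. In particular, $P[N/c]\sim P[N'/c]$.
\end{lemma}

\begin{proof}
We may assume that $c$ is not constant. Write $N=dV-q(U)$ and $\bar A=A/(c)$. The $\bar A[U]$-endomorphism $V\mapsto N'$ of $\bar A[U,V]$ is an automorphism modulo the nilpotent element $\rad(c)$, since $\lambda d$ is a unit of $\bar A$. It is therefore surjective, and thus bijective. Hence $\bar A[U]\to\bar A[U,V]/(N')$ is an isomorphism. The same holds for $N$, so there are $g,g'\in A[U]$ with
\[
(c,N)=(c,V-g(U))\qquad\text{and}\qquad(c,N')=(c,V-g'(U)).
\]
As $N$ and $N'$ lie in $\ker\pi$, we get $g(\pi(U))=\pi(V)=g'(\pi(U))$ in $E/cE$. In particular, $\pi(U)$ generates the $\bar A$-algebra $E/cE$.

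Let $\chi\in A[U]$ be the characteristic polynomial of multiplication by $\pi(U)$ on the $A$-module $E$. It is monic of degree $n$, and $\chi(\pi(U))=0$ in $E$. The surjection $\bar A[U]/(\chi)\to E/cE$ is a map between free $\bar A$-modules of rank $n$, so it is bijective. Hence $g'-g\equiv\chi r\pmod c$ for some $r\in A[U]$. Choose $b'\in A$ with $bb'\equiv1\pmod c$, and define
\[
\alpha(U)=U,\qquad\alpha(V)=V-bb'\chi(U)r(U).
\]
Then $\pi\circ\alpha=\pi$ and $\alpha(V-g(U))\equiv V-g'(U)\pmod c$, as required.
\end{proof}

\begin{example}
These two lemmas recover Craighero's theorem \cite{Craighero} that the curve $(s^3,s^4,s^5+s)$ is rectifiable. Take $p=s^3$ and $P=A[S,T]$, with $\pi(S)=s$ and $\pi(T)=s^2$. For $U=S+xT$, the element
\[
N=(1-x^4)T-U^2+x^3U+2x^2
\]
is a graph, congruent to the graph $T-S^2$ modulo $x$. So
\[
P[N/x^2]\sim P[(T-S^2)/x^2]\sim P.
\]
By Lemma~\ref{Lem.Coordinates} with $c=e=x^2$, the first algebra gives the embedding $(s^3,s^5+s,s^8)$. This is equivalent to the curve above, since $s^4=s^3(s^5+s)-s^8$.
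\end{example}

We now change the polynomial by which one graph is divided, in the presence of a second graph.

\begin{proposition}\label{Prop.Exchange}
Let $N_1,N_2$ be graphs with denominators $d_1,d_2$, possibly for different coordinate systems of $P$. Let $c_1,c_1',c_2\in A\setminus\{0\}$ be such that
\begin{enumerate}
\item $c_1$ and $c_1'$ are prime to $d_1c_2$, and $c_2$ is prime to $d_2$;
\item $c_1\equiv c_1'\pmod{d_1\rad(c_2)}$.
\end{enumerate}
Then $P[N_1/c_1,N_2/c_2]\sim P[N_1/c_1',N_2/c_2]$.
\end{proposition}

\begin{proof}
Write $N_1=d_1V-q(U)$ and $r=\rad(c_2)$. Choose $e\in A$ with $c_1e\equiv1\pmod{d_1}$, and define $m,m'\in A$ by
\[
c_1e+d_1m=1=c_1'e+d_1m'.
\]
Then $c_1\equiv c_1'$ and $m\equiv m'$ modulo $r$. Lemma~\ref{Lem.Coordinates} gives
\[
Q:=P[N_1/c_1]=A[U,W],\qquad Q':=P[N_1/c_1']=A[U,W'],
\]
with $\pi(W)=\pi(W')$ and $c_1W+mq(U)=V=c_1'W'+m'q(U)$. The $A$-isomorphism $h\colon Q\to Q'$ that sends $(U,W)$ to $(U,W')$ satisfies $\pi\circ h=\pi$ and $h(V)\equiv V\pmod{rQ'}$. As $N_2\in A[U,V]$, we can write $h(N_2)=N_2+rR$ with $R\in Q'$.

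Let $\lambda$ be a power of $c_1'$ such that $\lambda R\in P$, and put $N'=\lambda h(N_2)$. Then $N'\in P$, $\pi(N')=0$ and $N'\equiv\lambda N_2\pmod{rP}$. Since $\lambda$ is prime to $c_2$, the isomorphism $h$ yields
\[
P[N_1/c_1,N_2/c_2]=Q[N_2/c_2]\sim Q'[h(N_2)/c_2]=P[N_1/c_1',N'/c_2].
\]
Apply Lemma~\ref{Lem.Reduction} to $N_2$, $N'$ and $c_2$, with $b=c_1'$. The resulting automorphism preserves the ideal $(c_1',N_1)$ and maps $(c_2,N_2)$ onto $(c_2,N')$. Hence $P[N_1/c_1',N_2/c_2]\sim P[N_1/c_1',N'/c_2]$.
\end{proof}

\section{Rectification of the trefoil}\label{Sec.Trefoil}

We take $p=s^3-3s$ and $P=A[S,T]$, with $\pi(S)=s$ and $\pi(T)=s^2$. This is the rectifiable embedding $(s^3-3s,s,s^2)$. For each $a\in A$, we put
\[
U_a=aS-T,\qquad d_a=x+a^3-3a,\qquad N_a=d_aS-U_a^2-(a^2+3)U_a-2ax.
\]

\begin{lemma}\label{Lem.Parabolas}
For each $a\in A$, the element $N_a$ is a graph with denominator $d_a$. If $c\in A$ satisfies
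\begin{equation}\label{eq:class}
(x^2-1)\,c\equiv1\pmod{x(x^2-2)},
\end{equation}
then the embedding given by $P[N_x/c]$ is equivalent to \eqref{eq:trefoil}.
\end{lemma}

\begin{proof}
We have $P=A[U_a,S]$, and $d_a\neq0$ for degree reasons. Put $y=as-s^2=\pi(U_a)$. Using $s^3=x+3s$, we compute in $E$ that
\[
y^2=(a^2+3)s^2+(x-6a)s-2ax=d_as-(a^2+3)y-2ax.
\]
So $\pi(N_a)=0$.

For $a=x$ we have $d_x=x(x^2-2)$ and $y=s^4-4s^2$. By Lemma~\ref{Lem.Coordinates} with $e=x^2-1$, the algebra $P[N_x/c]$ gives the embedding $(x,\,y,\,(x^2-1)s)$. This is equivalent to \eqref{eq:trefoil}, because
\[
s^5-10s=(x^2-1)s-xy+3x.\qedhere
\]
\end{proof}

The obvious solution of \eqref{eq:class} is $c=x^2-1$. We use instead a solution with two triple roots.

\begin{proof}[Proof of Theorem~\ref{Thm.Trefoil}]
Let $\omega\in\kk$ be a primitive cube root of unity and let $v=\omega^2\sqrt{-2}$, so that $v^2=-2\omega$. We define
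\[
c=-\frac{(x^2-v^2)^3}{8},\qquad
c_+=\Bigl(\frac{v-x}{2v}\Bigr)^3,\qquad
c_-=\Bigl(\frac{v+x}{2v}\Bigr)^3.
\]
The polynomials $c_+,c_-$ are coprime, and their product is a non-zero constant multiple of $c$. Modulo $x$ we have $c\equiv-\omega^3=-1$, and modulo $x^2-2$ we have $c\equiv-(1+\omega)^3=1$. So $c$ satisfies \eqref{eq:class}. By Lemma~\ref{Lem.Parabolas} and Remark~\ref{Rem.Dictionary}, it is enough to prove that $P[N_x/c]\sim P$.

Choose $a\in A$ with $a\equiv v\pmod{c_+}$ and $a\equiv-v\pmod{c_-}$. Then $a\equiv x$, and thus $N_a\equiv N_x$, modulo $\rad(c)=x^2-v^2$. Lemma~\ref{Lem.Reduction} gives
\[
P[N_x/c]\sim P[N_a/c]=P[N_v/c_+,\,N_{-v}/c_-].
\]
The denominators of $N_v$ and $N_{-v}$ are $x-x_0$ and $x+x_0$, where $x_0=3v-v^3=(3+2\omega)v$. We have $x_0\ne-v$, as the characteristic is not $2$ or $3$. Since $(v-x_0)/(2v)=-1-\omega=\omega^2$, we find
\[
c_+(x_0)=1,\qquad c_+(-v)=1,\qquad c_-(-x_0)=1.
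\]
In other words, $c_+\equiv1\pmod{d_v\rad(c_-)}$ and $c_-\equiv1\pmod{d_{-v}}$. Proposition~\ref{Prop.Exchange} with $c_1'=1$, followed by Lemma~\ref{Lem.Coordinates}, now gives
\[
P[N_v/c_+,\,N_{-v}/c_-]\sim P[N_{-v}/c_-]\sim P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor.Asanuma}]
By Theorem~\ref{Thm.Trefoil}, there is a coordinate system $f_1,f_2,f_3$ of $\CC[x,Y,Z]$ such that $f_2,f_3$ generate the ideal of the curve. Then $R_d\otimes_\RR\CC=\CC[t,f_1,t^{-d}f_2,t^{-d}f_3]$.
\end{proof}

\section{Arbitrary knot types}

Throughout this section, the ground field is $\RR$. We first describe a modification of real embeddings that is trivial over $\CC$. We then compute its effect on the knot, and finally show that repeating it produces all knots.

\subsection{A real modification that is trivial over the complex numbers}

Consider the polynomials
\[
F=\frac{t^2(1-t)(t^2-2t-1)}{4},\qquad G=\frac{(1+it)^8}{16},
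\]
\[
H=\frac{t^8-28t^6+70t^4-28t^2+1}{16}.
\]
A direct calculation gives
\begin{gather}
F(-1)=F(2)=F(i)=1,\qquad G(-1)=H(-1)=1,\label{eq:values}\\
G-H=\tfrac{i}{2}\,t(1-t)(1+t)(t^2-2t-1)(t^2+2t-1),\label{eq:difference}\\
H(-1)>0,\qquad H(1-\sqrt2)<0,\qquad H(1)>0,\qquad H(2)<0.\label{eq:signs}
\end{gather}
The only root of $G$ is $i$, and $G=H$ at the roots of $F$. So $F$ is prime to $G$ and to $H$.

\begin{proposition}\label{Prop.RealModification}
Let $\pi\colon P=A[Y,Z]\to E$ be as in \S\ref{Sec.Modifications}, and let
\[
N_1=d_1Z-q_1(Y)\qquad\text{and}\qquad N_2=d_2Y-q_2(Z)
\]
be graphs. Let $u\in\RR[x]$ be a non-constant polynomial such that $d_1$ divides $(u+1)(u-2)$ and $d_2$ divides $u+1$. Then
\[
Q=P[N_1/F(u),\,N_2/H(u)]
\]
is a polynomial ring in two variables over $A=\RR[x]$, and the real embeddings given by $P$ and $Q$ are equivalent over $\CC$.
\end{proposition}

\begin{proof}
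The polynomials $c_1=F(u)$ and $c_2=H(u)$ are coprime, and $c_j\equiv1\pmod{d_j}$ by \eqref{eq:values}. Choose $\varepsilon\in A$ with $\varepsilon\equiv0\pmod{c_1}$ and $\varepsilon\equiv1\pmod{c_2}$. Then $U=(1-\varepsilon)Y+\varepsilon Z$ and $V=Z-Y$ satisfy $P=A[U,V]$. We have $(Y,Z)\equiv(U,U+V)$ modulo $c_1$, and $(Y,Z)\equiv(U-V,U)$ modulo $c_2$. By the Chinese remainder theorem, there is thus $g\in A[U]$ with $(c_j,N_j)=(c_j,V-g(U))$ for $j=1,2$. Hence
\[
Q=A\bigl[U,\,(V-g(U))/(c_1c_2)\bigr].
\]

We now extend scalars to $\CC$. By \eqref{eq:difference} and \eqref{eq:values},
\begin{align*}
H(u)&\equiv G(u)\pmod{d_2\rad(F(u))},\\
F(u)&\equiv1\pmod{d_1\rad(G(u))},\\
G(u)&\equiv1\pmod{d_2}.
\end{align*}
Applying Proposition~\ref{Prop.Exchange} twice and then Lemma~\ref{Lem.Coordinates}, we obtain
\[
Q\sim P[N_1/F(u),\,N_2/G(u)]\sim P[N_2/G(u)]\sim P.\qedhere
\]
\end{proof}

\subsection{The effect on the knot}

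Let $n\ge3$ be odd, and let $p\in\RR[s]$ be the Chebyshev polynomial defined by $p(2\cos\theta)=2\cos n\theta$. From now on, all embeddings are real and have first component $p$. Let $K\subseteq\RR^3$ be the set of real points of such a curve, and let $\Pi_a$ be the plane $x=a$. Then $K$ meets $\Pi_a$ transversally in $n$ points if $|a|<2$, and in one point if $|a|>2$. Over the interval $(-2,2)$, the pair $(\RR^3,K)$ is topologically a product, and we use this to identify its fibres.

By a \emph{mapping class} of a plane with $n$ marked points, we mean an isotopy class of homeomorphisms that preserve the marked set. It may reverse the orientation. The classes that preserve the orientation and fix each marked point form a normal subgroup $\MM$, which is a quotient of the pure braid group; see \cite[Chapter~9]{FM}. For an arc $\gamma$ joining two marked points and avoiding the others, $D_\gamma\in\MM$ denotes the Dehn twist about the boundary of a small neighbourhood of $\gamma$. It is the square of the half twist along $\gamma$.

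For an element $h$ of the group $\MM$ of $(\Pi_0,K\cap\Pi_0)$, we denote by $(\RR^3,K^h)$ the pair obtained by cutting $(\RR^3,K)$ along $\Pi_0$ and gluing back by $h$. This amounts to inserting a pure braid in $K$.

\begin{lemma}\label{Lem.Realisation}
Let $\Delta,\Delta'\subseteq\RR^2$ be finite sets. Every homeomorphism of pairs $\psi\colon(\RR^2,\Delta)\to(\RR^2,\Delta')$ is isotopic, relative to $\Delta$, to a real polynomial automorphism.
\end{lemma}

\begin{proof}
After composing with a linear reflection, we may assume that there is an isotopy $(\psi_\tau)_{0\le\tau\le1}$ of $\RR^2$ from the identity to $\psi$. The class of $\psi$ relative to $\Delta$ is determined by the path of ordered configurations $\psi_\tau|_\Delta$. So it suffices to lift this path to a path of polynomial automorphisms starting at the identity, and we may do this locally. Given a configuration, choose two linear coordinates that both separate its points. Any nearby configuration is then reached by one shear in each coordinate direction. These shears are given by Lagrange interpolation and depend continuously on the target.
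\end{proof}

In the plane with coordinates $(y,z)$, we consider the two sets of $n$ points
\begin{align*}
\Delta_1&=\{(0,-1),(0,1)\}\cup\{(l,l)\mid l=2,\dots,n-1\},\\
\Delta_2&=\{(0,-1),(0,1),(1,0)\}\cup\{(l,l)\mid l=2,\dots,n-2\}.
\end{align*}
Let $\gamma$ be the segment from $(0,-1)$ to $(0,1)$. Fix $j\in\{1,2\}$. The set $\Delta_j$ lies on the graph $y=\varphi(z)$ of a continuous function. The involution $(y,z)\mapsto(2\varphi(z)-y,z)$ defines a mapping class $\rho$ of $(\RR^2,\Delta_j)$, independent of the choice of $\varphi$. We put
\[
h_j=D_{\rho(\gamma)}D_\gamma.
\]
Take $\varphi$ piecewise linear, with breaks only at the marked points. For $j=1$ we get $\rho(\gamma)=\gamma$. For $j=2$, the arc $\rho(\gamma)$ is the broken line through $(2,0)$. It is isotopic to $D_\delta^{\pm1}(\gamma)$, where $\delta$ is the segment from $(0,1)$ to $(1,0)$. Therefore
\begin{equation}\label{eq:moves}
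h_1=D_\gamma^2,\qquad h_2=D_\delta^{\pm1}D_\gamma D_\delta^{\mp1}D_\gamma.
\end{equation}
As $\rho$ reverses the orientation, we also have $\rho h_j\rho=h_j^{-1}$.

\begin{proposition}\label{Prop.Move}
Let $K$ be the set of real points of an embedding $\iota$. Let $j\in\{1,2\}$, let $\psi\colon(\Pi_0,K\cap\Pi_0)\to(\RR^2,\Delta_j)$ be a homeomorphism, and put $h=\psi^{-1}h_j\psi$. Then there is a real embedding $\iota'$, equivalent to $\iota$ over $\CC$, whose set of real points $K'$ admits a homeomorphism $(\RR^3,K')\to(\RR^3,K^h)$ that preserves $x$.
\end{proposition}

\begin{proof}
As $\psi$ is arbitrary, we may replace $h_j$ by any fixed conjugate mapping class. By Lemma~\ref{Lem.Realisation}, we may assume that $K\cap\Pi_0=\Delta_j$ and that $\psi$ is the identity. We then replace the coordinate $Y$ by $Y+\mu xZ$ with $\mu\gg0$. This does nothing on $\Pi_0$. It ensures that the difference between the $y$-coordinates of the strands through $(0,1)$ and $(0,-1)$ has the sign of $x$, for small $x$.

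$\mathbf{(A)}$ We construct $\iota'$. The function $\pi(Z)$ separates the $n$ points of $p^{-1}(0)$, so it generates $E/xE$. By Nakayama's lemma, the $A$-module $E/A[\pi(Z)]$ is annihilated by some $d_2$ with $d_2(0)\ne0$. This gives a graph $N_2=d_2Y-q_2(Z)$. Similarly, $\pi(Y)$ separates the points of $p^{-1}(a)$ for small $a\ne0$, and we get a graph $N_1=d_1Z-q_1(Y)$. Here $d_1(0)=0$, since $N_1$ vanishes at both ends of $\gamma$. Write $d_1=x^md$ with $d(0)\ne0$, and choose $u\in\RR[x]$ such that
\[
u\equiv2\pmod{x^m},\qquad u\equiv-1\pmod{d\,d_2\,(x^2-4)}.
\]
Proposition~\ref{Prop.RealModification} gives an algebra $Q$ and a real embedding $\iota'$, equivalent to $\iota$ over $\CC$.

$\mathbf{(B)}$ We compare $K'$ with $K$. Where $d_1\neq0$, the functions $(x,Y,N_1)$ are coordinates on $\RR^3$, and we denote by $r_1$ the involution that changes the sign of $N_1$. Where $d_2\neq0$, we define $r_2$ in the same way, using $(x,Z,N_2)$. Both fix the points of $K$.

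The inclusion $P\subseteq Q$ defines a map $(\RR^3,K')\to(\RR^3,K)$ that preserves $x$ and is a homeomorphism away from the real roots of $F(u)H(u)$. Near a real root $a$ of $c=F(u)$, the polynomials $d_1$ and $H(u)$ do not vanish. In the coordinates $(x,Y,N_1/c)$ and $(x,Y,N_1)$, the map is then
\[
(x,y,w)\mapsto(x,y,c(x)w),
\]
and both curves lie in $w=0$. Replace $c$ in this formula by $\operatorname{sign}(c)\max(|c|,\eta)$, for a small $\eta>0$. We see that, near $x=a$, the pair $(\RR^3,K')$ is obtained by cutting $(\RR^3,K)$ along $\Pi_a$ and gluing back by $r_1$ if $c$ changes sign at $a$, and by the identity otherwise. The same holds at the real roots of $H(u)$, with $r_2$ in place of $r_1$.

The points $\pm2$ are not roots, since $u(\pm2)=-1$. The gluings with $|a|>2$ do not change the pair up to a homeomorphism preserving $x$, as the pair is a product beyond $\Pi_a$. The other gluings can be moved to $\Pi_0$. It remains to compute their product.

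$\mathbf{(C)}$ Cut $(-2,2)$ at the roots of $d_1d_2$. On each of the resulting intervals, the mapping classes of $r_1$ and $r_2$ are constant. As $x$ runs through such an interval, we record $r_1$ whenever $u(x)$ crosses a point where $F$ changes sign, and $r_2$ whenever it crosses a point where $H$ changes sign. Since $r_1^2=r_2^2=1$, the product depends only on the values of $u$ at the two ends. We have $u=-1$ at all ends except $0$, and $u(0)=2$. So only the two intervals adjacent to $0$ contribute. On $[-1,2]$, the polynomial $F$ changes sign exactly at $1-\sqrt2$ and at $1$. By \eqref{eq:signs}, each of the two intervals contributes $r_2r_1r_2r_1r_2$.

On both intervals, the class of $r_2$ is $\rho$, because $d_2(0)\ne0$. Let $r_-$ and $r_+$ be the classes of $r_1$ on the left and on the right of $0$. Each is the reflection in a topological line that passes through the marked points in order of increasing $y$ and contains $\gamma$. The line for $r_+$ meets $(0,-1)$ before $(0,1)$, and the line for $r_-$ meets them in the opposite order. The two lines thus differ by a half twist $\sigma$ along $\gamma$, in one of the two directions. Hence $r_+=\sigma r_-\sigma^{-1}$. As $r_-\sigma r_-=\sigma^{-1}$, we get $r_+r_-=\sigma^2=D_\gamma^{\epsilon}$ with $\epsilon=\pm1$.

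The total gluing is
\[
(\rho r_+\rho r_+\rho)(\rho r_-\rho r_-\rho),
\]
a mapping class of $(\RR^2,\Delta_j)$ that depends only on $j$. Its conjugate by $r_+\rho$ is
\[
\rho\,(r_+r_-)\,\rho\,(r_-r_+)=D_{\rho(\gamma)}^{-\epsilon}D_\gamma^{-\epsilon}.
\]
This is conjugate to $h_j^{-\epsilon}$, and hence to $h_j$.
\end{proof}

\subsection{Reaching every knot}\label{Subsec.AllKnots}

We call the elements $\psi^{-1}h_j\psi$ of Proposition~\ref{Prop.Move} \emph{admissible}. The set of admissible elements is stable under conjugation by all mapping classes, and under inversion.

\begin{lemma}\label{Lem.Commutators}
Every element of $[\MM,\MM]$ is a product of admissible elements.
\end{lemma}

\begin{proof}
The products of admissible elements form a normal subgroup $\mathcal N$ of $\MM$, and we show that $\MM/\mathcal N$ is abelian. Any two arcs between marked points are related by a homeomorphism. So are any two pairs of arcs that meet only in one common end. By \eqref{eq:moves}, the twists along the two arcs of such a pair therefore commute modulo $\mathcal N$.

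Put the marked points in convex position. Then $\MM$ is generated by the twists $D_{ij}$ along the chords $ij$, which are Artin's generators of the pure braid group. Twists along disjoint chords commute, and twists along chords with a common end commute modulo $\mathcal N$. Let $ik$ and $jl$ be crossing chords. For a suitable sign, $D_{jk}^{\pm1}$ maps the chord $jl$ to an arc that passes around the outside of $k$ and is disjoint from $ik$. So $D_{ik}$ commutes with $D_{jk}^{\pm1}D_{jl}D_{jk}^{\mp1}$, which equals $D_{jl}$ modulo $\mathcal N$.
\end{proof}

Let $K_0$ be the set of real points of the rectifiable embedding $s\mapsto(p(s),s,0)$. It is a planar zigzag, and $h\mapsto K_0^h$ is the short-circuit closure of pure braids studied by Mostovoy and Stanford \cite{MS}. The following lemma is essentially contained in their work; we recall the argument.

\begin{lemma}\label{Lem.ShortCircuit}
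Every tame knot has the type of $K_0^h$, for some odd $n\ge3$ and some $h\in[\MM,\MM]$.
\end{lemma}

\begin{proof}
Number the points of $K_0\cap\Pi_0$ along $K_0$. The half-space $x\ge0$ contains arcs joining $1$ to $2$, $3$ to $4$, and so on, and a ray starting at $n$. The half-space $x\le0$ contains a ray ending at $1$, and arcs joining $2$ to $3$, $4$ to $5$, and so on.

Put the given knot in bridge position with respect to the sphere $\Pi_0\cup\{\infty\}$, so that it meets this sphere at $\infty$ and in $n\ge3$ further points. Number these along the knot, starting from $\infty$ on the side $x\le0$. Each half is a trivial tangle. It is thus homeomorphic to the corresponding half of $K_0$, by a homeomorphism that respects the orientation of space, the numbering and the point $\infty$. So the knot has the type of $K_0^h$ for some $h\in\MM$.

We may multiply $h$, on the appropriate side, by any element of $\MM$ that extends to a homeomorphism of one half of $(\RR^3,K_0)$. Let $a_{ij}=a_{ji}$ be the class of $D_{ij}$ in $\MM/[\MM,\MM]$. For each $j<n$, one of the halves contains an arc joining $j$ to $j+1$. Giving this arc a full turn realises the class $a_{j,j+1}$. Shrinking it and dragging it once around the strand at a point $i\ne j,j+1$ realises $a_{ij}+a_{i,j+1}$, up to a multiple of $a_{j,j+1}$. By induction on $|i-j|$, these classes generate $\MM/[\MM,\MM]$. So we can arrange that $h\in[\MM,\MM]$.
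\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.AllKnots}]
By Lemmas~\ref{Lem.ShortCircuit} and~\ref{Lem.Commutators}, the given knot has the type of $K_0^h$, where $h$ is a product of admissible elements. We start from $s\mapsto(p(s),s,0)$ and apply Proposition~\ref{Prop.Move} once for each factor. This is possible because the homeomorphisms that it provides preserve $x$, and thus identify the planes $\Pi_0$ and their admissible elements.

We obtain a real embedding that is equivalent over $\CC$ to $s\mapsto(p(s),s,0)$, and is therefore rectifiable over $\CC$. Its set of real points $K$ is such that $(\RR^3,K)$ is homeomorphic to $(\RR^3,K_0^h)$. So it represents the given knot or its mirror image. In the second case, we change the sign of the third coordinate.
\end{proof}

Corollary~\ref{Cor.Asanuma} shows that Asanuma's fourfolds are real forms of $\A^4$. The automorphism behind it cannot be defined over $\RR$, so we are left with the real case of his question.

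\begin{question}
Is $\operatorname{Spec}(R_d)$ isomorphic to $\A^4_\RR$, or is it a non-trivial real form of affine four-space?
\end{question}

\end{document}
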